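# Jamming and percolation of long straight rods on the triangular lattice: a common limit with explicit rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropic random sequential adsorption of linear $k$-mers on the triangular lattice is studied analytically for large $k$. Simulations have suggested either that percolation disappears near $k=10^4$, or that the percolation threshold tends to $0.50$ while the jamming coverage tends to $0.60$. We prove that neither scenario holds: both quantities converge to the same positive limit. For some $a>0$, the jamming coverage is within $O((\ln k)^{-a})$ of this limit and the percolation threshold is within $O((\ln\ln k)^{-a})$ of it.

## I. Introduction

In random sequential adsorption (RSA), objects arrive at random places on a substrate and stay forever unless they overlap an earlier object [1]. The coverage increases to a jamming value $\theta_j$. On a lattice the occupied sites form clusters, and an infinite cluster may appear at a coverage $\theta_p$, the percolation threshold. For straight rods of $k$ sites, a basic question is how $\theta_p$ and $\theta_j$ compare when $k$ is large.

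On the square lattice, simulations [2–4] showed that (1) $\theta_j$ decreases towards a value near $0.66$; (2) $\theta_p$ first decreases and then increases with $k$; and (3) $\theta_p/\theta_j$ grows roughly as $\log k$, which suggested that very long rods do not percolate. Kondrat, Koza and Brzeski [5] excluded this possibility by proving that every jammed configuration percolates. They left open the behavior of the ratio and the extension to the triangular lattice. Slutskii, Barash and Tarasevich [6] then simulated lengths up to $2^{17}$ and extrapolated $\theta_p$ to $0.615(1)$, below the jamming value.

On the triangular lattice, Budinski-Petković et al. [7] treated $k\le20$. Perino et al. [8] reached $k=256$ and reported that (1) $\theta_j$ extrapolates to $0.5976(5)$; (2) $\theta_p$ has a minimum and then follows a law $A+B\log k$; and (3) percolation should therefore cease near $k=10^4$. Ramirez et al. [9], with $k\le512$, replaced the last two conclusions by a limiting threshold $0.500(2)$. The problem was also revisited in Ref. [10], whose text we have not been able to consult. To our knowledge, the existence of the two limits and the limit of their ratio have not been established for this lattice.

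The aim of this work is to settle these points by proof. We obtain (1) the convergence of $\theta_j$, with a rate; (2) a diverging lower bound on the scaled percolation time; and (3) the convergence of $\theta_p$ to the same limit as $\theta_j$, again with a rate.

Section II defines the model and states the theorem. Section III treats the kinetics and the jamming coverage. Section IV treats percolation: the jammed state in IV A, the range of dependence in IV B, and the threshold in IV C. Section V contains the conclusions.

## II. Model

Label the sites by $\mathbb Z^2$, with neighbors differing by $\pm e_1,\pm e_2,\pm e_3$, where $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,1)$. Distances are measured in the maximum norm of these coordinates. Lines of direction 1 are called rows. Put
$$u_1=y,\qquad u_2=x,\qquad u_3=x+y .$$
The function $u_i$ is constant along $e_i$ and changes by $\pm1$ along the other two directions.

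An *$i$-position* with *start* $z$ is the set $\{z,z+e_i,\dots,z+(k-1)e_i\}$. It is *available* if all its sites are empty. Each position has an independent exponential clock of rate 1. If the position is available when its clock rings, an $i$-rod is deposited on it. This is the usual algorithm in continuous time. It is well defined on the infinite lattice because chains of overlapping positions with decreasing ring times are almost surely finite [11]. Two disjoint positions *touch* if they contain neighboring sites.

Let $\theta_k(t)$ be the probability that the origin is occupied at time $t$. Let $t_{p,k}$ be the infimum of the times $t\le\infty$ at which an infinite cluster has positive probability. Lemma 5 shows that $t=\infty$ is such a time. Define
$$\theta_{j,k}=\theta_k(\infty),\qquad \theta_{p,k}=\theta_k(t_{p,k}).$$

**Theorem.** *There are positive constants $\theta_\infty,a,c,C$ such that, for all sufficiently large $k$,*

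1. $|\theta_{j,k}-\theta_\infty|\le C(\ln k)^{-a}$;
2. $k\,t_{p,k}\ge c\,\ln k/\ln\ln k$;
3. $0\le\theta_{j,k}-\theta_{p,k}\le C(\ln\ln k)^{-a}$.

*In particular, $\theta_{p,k}\to\theta_\infty$ and $\theta_{p,k}/\theta_{j,k}\to1$.*

Two time scales occur. On the scale $s=k^2t$, rods behave like needles of zero width. On the scale $\tau=kt$, the gaps between them fill as in Rényi's parking problem [12].

To describe the first scale we use the *needle process*, a three-direction version of the model of Ref. [13]. For each $i$, attempts $z+[0,1]e_i$, with $z\in\mathbb R^2$, arrive at unit rate per unit area. An attempt is accepted if it crosses no needle already present.

Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $k$ is large. By rotational symmetry, statements proved for direction 1 hold for all three directions.

## III. Kinetics and jamming coverage

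### A. Barriers and shielding

**Lemma 1.** *Fix a site $(x,y)$ and $W\ge1$. With probability at least $1-Ce^{-cW}$ there is, on each side of the site and at horizontal distance between $k$ and $Wk$, a 2-rod deposited before time $k^{-2}$ that meets every row within $k/4$ of $y$. The same holds for needles, with $k$ replaced by 1.*

*Proof.* Place disjoint squares of side $10k$ along the row. In each square, with probability at least $c$, exactly one position starting there rings before time $k^{-2}$, and it is a 2-position near the center that meets the required rows. Nothing can have blocked it. These events are independent. ∎

Call a position *free* if it overlaps no deposited rod of another direction. Call it *shielded* if no position of another direction that overlaps or touches it is available or has been deposited. A shielded position stays shielded.

Let $p$ be the 1-position starting at the origin. At every time, and for $r\ge1$,
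$$P(p\text{ is free, but some 1-position starting within distance }r\text{ is not})\le Cr/k. \tag{1}$$
Indeed, the starts excluded by the $i$-rods, for $i=2$ or $3$, form a union of $k\times k$ parallelograms with sides along $e_1$ and $e_i$. Along either direction this set consists of intervals of at least $k$ sites. Dilating it by $2r$ along $e_1$ and then along $e_i$ therefore raises its density by at most $Cr/k$. Translation invariance gives (1).

**Lemma 2.** *For $1\le s\le k^{1/2}$, a given position is free but not shielded at time $s/k^2$ with probability at most $Cs^{-1/3}$. In the needle process, for $s\ge1$, a given horizontal unit segment is uncrossed at time $s$ but crossed later with probability at most $Cs^{-1/3}$. Moreover, $\theta_{j,k}\ge c$.*

*Proof.* For $3\le r\le k/20$, consider the four boxes of starts defined by $3r\le|x|\le4r$ and $r\le|y|\le2r$. Suppose an $i$-position $q$, with $i\ne1$, overlaps or touches $p$. The parallelogram that it excludes contains a site $v$ within distance 1 of the origin. For one choice of signs it then contains all sites $v\pm\alpha e_1\pm\beta e_i$ with $0\le\alpha,\beta\le(k-1)/2$. Hence it contains one of the four boxes. So $p$ is shielded as soon as a 1-rod has been deposited in each box.

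We may assume that $s$ is large. Take $r=\lfloor ks^{-1/3}\rfloor$. By (1), apart from probability $Cs^{-1/3}$, all four boxes are free whenever $p$ is. A box receives no ring by time $s/k^2$ with probability at most $e^{-cs^{1/3}}$. Its first ring, if it occurs by that time, is preceded by that of an overlapping 1-position with probability at most $2s/k$. Otherwise the first ring in a free box is accepted. This proves the first claim. The proof for needles is the same, without the term $2s/k$.

Finally, take $r=\lfloor k/20\rfloor$. With probability at least $c$, exactly four positions starting within distance $3k$ ring before time $k^{-2}$, and they are 1-positions in different rows, one in each box. Then $p$ is shielded. At jamming it must overlap a 1-rod, which covers one of its two ends. Thus $2\theta_{j,k}\ge c$. ∎

### B. Gaps that barely fit a rod

A gap only slightly longer than a rod fills very late. The main estimate of this section shows that such gaps are rare, uniformly in time. In the needle process, remove from the horizontal axis the needles of directions 2 and 3 present at time $s$. Let $G_s$ be the remaining interval that contains the origin.

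**Proposition 3.** *There is $a>0$ such that, for $0<\eta<1/2$ and $s\ge\ln(1/\eta)$,*
$$P(1\le|G_s|\le1+\eta)\le C\,[\ln(1/\eta)]^{-a}.$$

*Proof.* Represent a horizontal needle by its left end. A deposited needle $q$ of direction 2 or 3 excludes the parallelogram $q-[0,1]e_1$, of width and height 1. Let $A_s$ be the part of the plane not covered by these parallelograms at time $s$. We use two facts.

- **(F1)** Right sides of deposited parallelograms do not cross one another. The same is true of left sides.
- **(F2)** A horizontal attempt in $A_s$ is accepted. Its left end, called a *pin*, is never covered afterwards.

A *run* is a component of $A_s$ within one horizontal line. A gap of length $1+w$ corresponds to a run of length $w$. The *mass* of a family of runs is their mean number per unit length of line. The total mass is at most 1, and it suffices to bound the mass of runs of length at most $\eta$.

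*Step 1: cells.* A *cell* is a trapezoid $K\subset A_s$, possibly a triangle, with horizontal top and bottom and with the following properties. Its left wall is part of the right side of one deposited parallelogram. Its right wall is part of the left side of another. Its height and its greatest width are at most $1/10$. Each row of a cell is a run. We ignore boundaries, which carry no mass.

A new parallelogram is *irregular* for $K$ if one of its slanted sides meets $K$ and has an endpoint at the height of a row of $K$. Since $K$ is small, at most one slanted side can meet it.

A parallelogram that is not irregular leaves a single cell or nothing. If no slanted side meets $K$, it can only remove a top or bottom part. If a right side meets $K$, this side spans all rows of $K$ and, by (F1), becomes the new left wall. The case of a left side is symmetric.

An irregular parallelogram leaves at most two cells, as one sees by first dividing $K$ at the height of the endpoint.

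Irregular depositions occur at rate at most $24|K|$, where $|K|$ is the area. To see this, consider a right side whose lower endpoint is at the height of a row of $K$. By (F1) it stays to the right of the left wall. So either its endpoint lies in $K$, or it enters through the right wall and passes through the top of $K$. Such placements have area at most $|K|+(\text{top width})(\text{height})\le3|K|$. There are two directions, two sides and two endpoints to consider.

Pins, on the other hand, land uniformly in $K$ at rate exactly $|K|$.

*Step 2: rounds.* Follow a cell as it shrinks, until the first irregular deposition or the seventh new pin in it. Call this a *round*. Rescale heights so that the cell initially occupies the rows $[0,1]$. As long as its height is at least $0.9$, it contains the rows $[0.1,0.9]$. The row length $w(y)$ is affine and nonnegative, so on $[0.4,0.6]$ it is at least $0.3$ times its maximum.

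Call the round *successful* if the height stays at least $0.9$ and seven pins arrive as follows.

- The first lies in rows $[0.1,0.2]$ and the second in rows $[0.8,0.9]$.
- The third lies in a row $y\in[0.4,0.6]$, at horizontal distance at least $w(y)/4$ from the segment joining the first two. Let $w_*$ be the greatest width of the cell at that moment.
- Of the last four, two lie in rows $[0.4,0.45]$ and two in rows $[0.55,0.6]$. In each pair, the first is within $w_*/500$ of the current left wall and the second within $w_*/500$ of the current right wall.

By (F2) and convexity, the cell keeps the triangle formed by the first three pins. Its greatest width thus remains at least $0.075w_*$, and $w(y)\ge w_*/50$ on $[0.4,0.6]$. It follows that each of the seven target regions has area at least $10^{-4}|K|$ when its turn comes.

Pins and irregular depositions together have rate at most $25|K|$. Hence, with conditional probability at least $p_0=(10^{-4}/25)^7$, the round is successful, or the height falls below $0.9$, or the round never ends.

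We claim that after a successful round *the middle fifth of each run in the rows $[0.45,0.55]$ is never covered*. Let $f$ be the left wall and $w$ the row length at the end of the round. The last four pins are then within one tenth of the row length of their respective walls.

Suppose a later parallelogram covers a point in the middle fifth of row $y$. By symmetry, assume that it extends above the cell and that its left side is at distance at least $1/2$ from the point. Its left side then stays to the left of the cell. Its right side $q$ satisfies $q(y)-f(y)\ge0.4\,w(y)$, and by (F1) the affine function $q-f$ is nonnegative on $[y,0.9]$. For $y'\in[0.55,0.6]$ this gives
$$q(y')-f(y')\ge\tfrac23(0.4)\,w(y),\qquad w(y')\le\tfrac{10}{7}\,w(y).$$
So $q(y')-f(y')>w(y')/10$. The parallelogram covers the upper left pin, contradicting (F2). This proves the claim.

Call these runs *settled*, and remove their rows after a successful round. Whenever a round ends, the remaining cells, at most two, start rounds of the next generation. Their total height never exceeds that of their parent, and with probability at least $p_0$ it is at most $0.9$ times as large. Thus each generation multiplies the expected total height by at most $1-c_0$, where $c_0=p_0/10$.

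*Step 3: counting.* We may assume that $U=\ln(1/\eta)$ is large. Put
$$s_1=U^{1/8},\qquad h=U^{-1/2},\qquad n=\lfloor\tfrac18\log_2U\rfloor .$$
Classify the runs of length at most $\eta$ at time $s$ according to the run that contained them at time $s_1$.

A run longer than $1/10$ produces at most 20 of them per unit of length that it loses. Indeed, distinct descendants are separated by covered intervals of length at least 1, and a single short descendant requires a loss of at least $1/20$. By Lemma 2 their mass is at most $Cs_1^{-1/3}$.

A run of length at most $\sqrt\eta$ at time $s_1$ requires two attempts that cross its row at a distance in $[1,1+\sqrt\eta]$ from each other. Such runs have mass at most $4s_1^2\sqrt\eta$.

The other runs have length at most $1/10$ and never split. Those with left end in a given unit square can be divided into cells whose total height is at most 1 and whose expected number is at most $Cs_1^2$. To do so, cut at heights that are multiples of $1/10$ and at the heights of the endpoints of nearby needles. In each resulting slab, two consecutive needles bound at most one cell.

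Start the rounds from these cells, and follow one run of initial length greater than $\sqrt\eta$. Stop when it disappears, is settled, or meets one of the following conditions:

- (a) it enters generation $n$;
- (b) before generation $n$, its cell has height less than $h$;
- (c) its length becomes at most $5\eta$.

A run settled while longer than $5\eta$ stays longer than $\eta$. So only (a), (b) and (c) contribute.

By Step 2, case (a) has mass at most $(1-c_0)^n$. Each cell of generation less than $n$ contributes at most $h$ to case (b), whose mass is therefore at most $C2^ns_1^2h$.

For (c), note that a run of length $w$ is cut down to a length in $dx$ at rate at most $4\,dx$. Before stopping, the cuts that it survives therefore decrease $\ln w$ at mean rate at most
$$4\int_0^w\ln(w/x)\,dx=4w\le 8|K|/h ,$$
where $K$ is its current cell. The expected time integral of $|K|$ equals the expected number of pins, which is at most $7n$. Case (c) requires $\ln w$ to decrease by at least $U/3$. By Markov's inequality its mass is at most $Cn/(hU)$.

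Altogether the mass is at most
$$C\left[s_1^{-1/3}+s_1^2\sqrt\eta+(1-c_0)^n+2^ns_1^2h+\frac{n}{hU}\right]\le CU^{-a}$$
for some $a>0$. ∎

### C. Limit coverage

For $\tau\ge2$ define a two-stage model. First run the needle process until time $s=\tau^{12}$. Then park unit intervals in $G_s$ by one-dimensional RSA, with attempts at unit rate per unit length, until time $\tau$. Let $\Theta(\tau)$ be three times the probability that the origin is covered. This number does not depend on $k$.

**Proposition 4.** *For $\tau\ge2$ and $k\ge\tau^{50}$,*
$$|\theta_k(\tau/k)-\Theta(\tau)|\le C\tau^{-2},\qquad 0\le\theta_{j,k}-\theta_k(\tau/k)\le C(\ln\tau)^{-a}. \tag{2}$$

*Proof.* We may assume that $\tau$ is large. Let $V(\tau')$ be the vacant interval containing the origin at parking time $\tau'$. We first show that
$$P(|V(\tau)|\ge1)\le C(\ln\tau)^{-a}. \tag{3}$$

If $|V(\tau')|\ge1+\varepsilon$, with $\varepsilon\le1$, then one of $C/\varepsilon$ fixed intervals of length $\varepsilon/2$ has received no attempt. This has probability at most $C\varepsilon^{-1}e^{-\varepsilon\tau'/2}$. With $\eta=\tau^{-1/2}$ and $L=\tau^{1/8}$, we may therefore assume that $|V(\tau)|<1+\eta$ and $|V(L)|<2$.

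If in addition $|V(\tau)|\ge1$, then $V(\tau)=V(L)$, because one more parked interval would leave only pieces shorter than 1. If $V(L)=G_s$, Proposition 3 applies. Otherwise, an attempt made near the origin before time $L$ has an end at a distance in $[1,1+\eta]$ from an end of $G_s$ or of another such attempt. This has probability at most $CL^2\eta=C\tau^{-1/4}$. Thus (3) holds.

We now couple the lattice to the two-stage model. Put $t_0=s/k^2$ and $t=\tau/k$.

*Up to time $t_0$.* Let a needle attempt $(z,i)$ at time $s'$ ring the $i$-position starting at $\lfloor kz\rfloor$ at time $s'/k^2$. In both models, the fate of an attempt is determined by chains of attempts with decreasing times and steps of scaled length at most 3. The expected number of such chains with $\ell$ members, starting within distance $\tau+3$ of the origin, is at most $C\tau^2(Cs)^\ell/\ell!$. So, apart from probability $C\tau^2e^{-s}$, only attempts within distance $Cs$ matter.

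These attempts form $O(s^4)$ neighboring pairs on average. For each pair, lattice overlap and needle crossing agree unless an endpoint of one lies within $C/k$ of the line of the other, which has probability $O(1/k)$. Crossings of the horizontal axis are compared in the same way.

Together with Lemma 1, this gives the following, apart from probability $O(s^4/k+e^{-c\tau})$. The interval $G_s$ lies in $[-\tau,\tau]$. The interval $\Gamma$ of row 0 around the origin, delimited by the 2-rods and 3-rods present at time $t_0$, equals $kG_s$ up to $O(1)$ sites at each end. No 1-position in $\Gamma$ has yet rung.

*From $t_0$ to $t$.* Consider the 1-positions of row 0 within distance $\tau k$ that are free but not shielded at time $t_0$. By Lemma 2, the expected number of them that ring during $(t_0,t]$ is at most
$$C\tau k\cdot s^{-1/3}\cdot t=C\tau^{-2}.$$
If none rings, attempts inside $\Gamma$ can be rejected only by rods of the same row. The 1-rods in $\Gamma$ are then exactly those of one-dimensional lattice RSA on $\Gamma$.

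Couple this process to the parking stage by rounding once more. The two agree on whether the origin is covered, and on whether it lies in a vacant gap long enough for a rod, unless one of two events occurs. The first is that a distance between ends of different attempts, ends of $G_s$ or the origin is within $C/k$ of 0 or 1. The second is that an attempt arrives in the last $s/k$ units of parking time. These events have probability $O(s^4/k)$.

Since $s^4/k\le\tau^{-2}$, the first bound in (2) follows by summing over the three directions. A 1-rod can cover the origin after time $t$ only if the origin then lies among $k$ consecutive vacant sites of its row. So the second bound follows from (3). ∎

**Proof of part 1 of the Theorem.** For $k'\ge k$, apply (2) to both lengths with $\tau=k^{1/50}$. This gives
$$|\theta_{j,k'}-\theta_{j,k}|\le C(\ln k)^{-a}.$$
The sequence therefore converges at the stated rate. Its limit is $\theta_\infty=\lim_{\tau\to\infty}\Theta(\tau)$, which is positive by Lemma 2. ∎

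## IV. Percolation

### A. The jammed state

The next lemma ensures that $\theta_{p,k}$ is defined for every $k$. It is an auxiliary result, and its proof adapts the boundary-turning argument given for the square lattice in Ref. [5].

**Lemma 5.** *For $k\ge2$, a configuration with no available position has no finite cluster.*

*Proof.* Draw the sites as regular hexagons, and follow the outer boundary of a finite cluster clockwise. Its total turning is $360^\circ$. Cut it into arcs at the *junctions*, the vertices where it passes from one rod to another. Junctions exist, since an isolated rod has an available position beside it.

Each arc begins and ends at a convex corner of its rod. Such a corner is *lateral* if it points perpendicularly to the rod from the center of its hexagon. Otherwise it is *terminal*; there are two terminal corners at each end.

Let $\psi$ be the clockwise rotation of the center-to-corner direction between the two ends of an arc. The boundary turns by $\psi-60^\circ$ inside the arc and by $-60^\circ$ at each junction. Hence
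$$\sum_{\rm arcs}(\psi-120^\circ)=360^\circ. \tag{4}$$

No arc runs beside $k$ consecutive vacant sites. So an arc can contain the first and the last lateral corner of one side only as its two endpoints. In particular it cannot reach terminal corners at both ends of its rod.

An arc without terminal corners has $\psi=0$; call it *flat*. Any other arc has $\psi\le180^\circ$, $120^\circ$ or $60^\circ$, according as it has two, one or no lateral endpoints. Give weight $+30^\circ$ to each lateral endpoint of a nonflat arc, and $-30^\circ$ to every other endpoint. Then $\psi-120^\circ$ is at most the sum of the two weights of the arc.

Consider a junction between occupied sites $\alpha,\beta$ and a vacant site $v$, and suppose it is lateral for both rods. The lines of both rods then pass through $\alpha+\beta-v$. One of the rods, say that of $\beta$, does not contain this site. So $\beta$ is an end of that rod, and its arc leaves the junction along a side, heading for the other end. This arc cannot pass the last lateral corner, so it is flat.

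The two weights at every junction therefore have nonpositive sum, contradicting (4). ∎

### B. Range of dependence

For a set $\Lambda$ of positions, the *$\Lambda$-process* uses only the clocks in $\Lambda$. The following argument is that of Blelloch, Fineman and Shun for random greedy independent sets [14], put in the local form needed here.

**Lemma 6.** *Let $\rho=C_1k\ln^2k$, with $C_1$ a large constant. Let $Q$ be a square of side at most $k^2$, and let $\Lambda$ be the set of positions starting within distance $\rho$ of $Q$. There is an event of probability at least $1-k^{-20}$, depending only on the clocks in $\Lambda$, on which the full process and the $\Lambda$-process deposit the same rods with starts in $Q$ up to time 1.*

*Proof.* Divide time at the instants $\sigma_m=2^mk^{-2}$. This gives $O(\ln k)$ periods before time 1. Let $H_m$ be the set of positions available at time $\sigma_m$ in the $\Lambda$-process, and put $D=40\ln k$.

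The number of available positions overlapping a given position $p$ can only decrease, and $p$ ceases to be available when one of them rings. So the probability that $p$ is in $H_m$ and overlaps more than $D/\sigma_m$ members of $H_m$ is at most $e^{-D}$.

Suppose this happens for no $p$. Count the chains of $\ell$ members of $H_m$, each overlapping the next, that ring in order during $(\sigma_m,\sigma_{m+1}]$. Their conditional expected number is at most $C|\Lambda|D^\ell/\ell!$. The same bound holds for the initial period $(0,\sigma_0]$, since a position overlaps $O(k^2)$ others. We have $|\Lambda|\le Ck^4$. So for $\ell=\lceil C\ln k\rceil$, with probability at least $1-k^{-20}$, no period contains such a chain. This is the required event.

Suppose that at the beginning of a period the two processes have the same rods and available positions within distance $d$ of $Q$. A rod deposited during the period in only one process is blocked in the other by an overlapping rod. That rod was deposited earlier in the period, and also in only one process. If the first rod starts within distance $d-2k\ell$ of $Q$, iteration produces a forbidden chain. Thus each period reduces the distance of agreement by at most $2k(\ell+1)$. The total reduction is $O(k\ln^2k)$. ∎

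### C. Percolation threshold

Put
$$\tau_k=c_1\frac{\ln k}{\ln\ln k},\qquad t=\tau_k/k,\qquad b=k^{1/200},$$
where $c_1$ is a small constant. Let $Q$ be a square of side $k\ln^3k$. A *path* is a sequence of distinct rods present at time $t$, each touching the next. A rod is *in* $Q$ if its start is.

In this subsection, $X\lesssim Y$ means that $X$ is at most $Y$ times a fixed power of $\ln k$. An event is *likely* if its probability tends to 1 as $k\to\infty$.

**Proposition 7.** *It is likely that every path in $Q$ has diameter at most $152\rho$.*

*Proof.* The idea is that touching rods nearly share one of the coordinates $u_i$ modulo $k$. A path can neither travel far while keeping the same coordinate, nor switch coordinates many times.

*Step 1: paths of parallel rods.* Let $W=C_2\ln\ln k$, with $C_2$ large. By Lemma 1, it is likely that every point of a grid of mesh $k/8$ covering $Q$ has a barrier on each side within distance $Wk$.

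A given row segment of length $4Wk$ meets no 1-position that rings by time $t$ with probability at least $e^{-6W\tau_k}$. This is at least $k^{-1/1000}$ if $c_1$ is small. Different rows are independent. So it is likely that every site of $Q$ has such a segment, horizontally centered on it, within $k^{1/400}$ rows above and below.

The two barriers and the two segments enclose the site in a circuit that no 1-rod meets. Thus it is likely that every path of parallel $i$-rods in $Q$ has diameter at most $CWk$, and that $u_i$ varies along it by at most $2k^{1/400}$.

*Step 2: joints.* A *joint* is a rod that, when deposited, touches a nonparallel rod already present. By (1) with $r=1$, a given position is deposited as a joint by time $t$ with probability at most
$$Ct/k=C\tau_k/k^2 .$$
By Markov's inequality, it is likely that $Q$ contains at most $\ln^8k$ joints. Every nonparallel contact involves a joint, so a path in $Q$ then has at most $2\ln^8k$ such contacts.

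Call two positions *$i$-linked* if the values of $u_i$ at their starts differ modulo $k$ by at most $b$. The number of linked pairs in $Q$ is $\lesssim k^3b$. For two positions more than $3\rho$ apart, Lemma 6 makes the events of being joints independent, up to an error $O(k^{-20})$. The expected number of linked pairs of joints more than $3\rho$ apart is therefore $\lesssim b/k$. It is likely that there is none.

*Step 3: types of contact.* Give type $i$ to a contact between two $i$-rods. Their values of $u_i$ differ by at most 1.

For a contact between nonparallel rods, the two lines intersect at a site within one step of each of the two neighboring sites. This site is missing from at least one of the rods, so it is next to an end of that rod. Give the contact the type $i$ of the other rod's direction. The two ends of a rod have the same coordinates modulo $k$, up to 1. So the two starts have the same $u_i$ modulo $k$, up to 2.

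A *stretch* is a maximal portion of a path whose contacts all have one type $i$. By Steps 1 and 2, the total change of $u_i$ modulo $k$ along a stretch is at most
$$(2\ln^8k+1)(2k^{1/400}+2)\le b .$$
Any two rods of the stretch are therefore $i$-linked.

If a stretch had diameter greater than $4\rho$, then by Step 1 each of its rods would be within $CWk$ of a joint of the stretch. It would contain two linked joints more than $3\rho$ apart, contrary to Step 2. So every stretch has diameter at most $4\rho$.

*Step 4: turns.* A *turn* is a rod shared by two consecutive stretches. Consecutive turns are linked, and the type of link changes at each turn. At least one of the two contacts of a turn is nonparallel.

Call a rod *old* if it was deposited by time $t_0=k^{-8/5}$, and *new* otherwise. Let $Z$ be the set of positions in $Q$ that are free but not shielded at time $t_0$. Every new turn belongs to $Z$. Lemma 2, with $s=k^{2/5}$, gives $E|Z|\lesssim k^{2-2/15}$. So it is likely that $|Z|\le k^{15/8}$.

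Suppose there are 19 consecutive new turns. The ten in odd places belong to $Z$. Once they are fixed, each of the other nine has two different coordinates prescribed modulo $k$ to within $b$, which leaves $\lesssim b^2$ positions. Given the history up to $t_0$, the clocks that have not rung are independent, and each rings by time $t$ with probability at most $t$. The expected number of such sequences is thus
$$\lesssim(k^{15/8}t)^{10}(b^2t)^9\lesssim k^{-1/4}b^{18}=k^{-0.16}.$$

Next suppose that two old turns are $d\le19$ places apart in the sequence of turns. Each position is linked to $\lesssim kb$ others in $Q$. Counting only the required rings, the expected number of such sequences is
$$\lesssim(k^2t_0)(kb\,t)^{d-1}(kb\,t_0)\lesssim k^{-1/5}b^{19}=k^{-0.105}.$$

It is likely that neither kind of sequence exists. A path then has at most one old turn, and hence at most $18+1+18=37$ turns. It consists of at most 38 stretches, each of diameter at most $4\rho$. ∎

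**Proof of parts 2 and 3 of the Theorem.** Tile the lattice by squares of side $\lfloor\frac13k\ln^3k\rfloor$. For each tile take the concentric square $Q$ of side $k\ln^3k$, and the set $\Lambda$ of Lemma 6. Call the tile *bad* if the event of that lemma fails, or if the $\Lambda$-process has a path in $Q$ of diameter greater than $152\rho$ at time $t$.

By Lemma 6 and Proposition 7, a tile is bad with probability $\varepsilon_k\to0$. Since $\rho=o(k\ln^3k)$, the states of tiles that are mutually at least five tiles apart are independent. For the same reason, every tile containing the start of a rod of an infinite cluster is bad.

An infinite cluster would thus give an infinite self-avoiding path of bad tiles, with diagonal steps allowed. From a given tile there are at most $8^m$ such paths with $m$ steps. Each contains at least $m/81$ tiles that are mutually at least five tiles apart. For large $k$,
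$$8^m\varepsilon_k^{m/81}\to0\qquad(m\to\infty).$$
So almost surely there is no infinite cluster at time $t$, or at any earlier time. This proves part 2.

Finally, $\theta_k$ is increasing and $k\ge\tau_k^{50}$. Proposition 4 gives
$$0\le\theta_{j,k}-\theta_{p,k}\le\theta_{j,k}-\theta_k(\tau_k/k)\le C(\ln\tau_k)^{-a}\le C(\ln\ln k)^{-a},$$
which is part 3. ∎

## V. Conclusions

For isotropic RSA of straight rods on the triangular lattice, the percolation threshold and the jamming coverage converge to one positive limit $\theta_\infty$. Almost all of the final coverage is reached at a large but fixed value of $kt$, whereas percolation requires $kt$ to diverge with $k$.

The logarithmic law of Ref. [8] therefore cannot continue indefinitely, and there is no maximal length for percolation. The extrapolations $\theta_p\to0.500(2)$ [9] and $\theta_j\to0.5976(5)$ [8] cannot both be correct. If the second is close to the truth, the threshold must rise well above the values reported in those works.

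The rates obtained are upper bounds, and the exponent $a$ produced by the proof is extremely small. We have not determined the optimal rates or the numerical value of $\theta_\infty$. The minimum of $\theta_p$ at moderate $k$ and the universality class of the transition remain numerical findings.
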